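\documentclass[11pt]{amsart}
\usepackage[margin=90pt]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\spe}{sp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\gr}{gr}

\begin{document}

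\title[Hilbert Schemes of Symmetric Ideals]{Smoothness and Connectedness of Hilbert Schemes of Symmetric Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The invariant Hilbert scheme $\Hilb_\rho^{S_n}(\CC^n)$ parametrizes the symmetric ideals in $n$ variables whose quotient ring affords a given representation $\rho$. It contains a radical ideal exactly when $\rho$ is a direct sum of permutation modules $M^\lambda$. We determine all such $\rho$ for which it is smooth. For one summand it is an affine space, which answers a question of Debus and Kretschmer. For two summands we also decide when it is irreducible. Finally, for every large $n$ we construct a direct sum of permutation modules whose invariant Hilbert scheme is disconnected, which answers a second question of these authors in the negative.
\end{abstract}

\maketitle

\section{Introduction}

An ideal of $P=\CC[x_1,\ldots,x_n]$ is called symmetric if the symmetric group $S_n$ maps it to itself. Basic examples of finite colength are the ideals of finite unions of $S_n$-orbits in $\CC^n$ and their degenerations, such as the Tanisaki ideals \cite{Tan,BG,GP}. The symmetric ideals $I$ with $P/I$ isomorphic to a fixed representation $\rho$ form the invariant Hilbert scheme $\HH_\rho=\Hilb^{S_n}_\rho(\CC^n)$, see \cite{Bri}.

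The geometry of these schemes was first investigated by Debus and Kretschmer \cite{DK}. They observed that $\HH_\rho$ contains a radical ideal if and only if $\rho$ is a direct sum of permutation modules, with one summand for each orbit. Their main theorem concerns one orbit: if $\lambda\vdash n$ has $m$ parts, then $\HH_{M^\lambda}$ is connected of dimension $m$ and is finite over $\CC^n/S_n$ \cite[Theorem~3.4]{DK}. They proved smoothness for $m\in\{1,2,n\}$. They asked whether $\HH_{M^\lambda}\cong\CC^m$ in general, and whether connectedness persists for all direct sums of permutation modules \cite[Questions~3.6 and~5.1]{DK}.

The purpose of this article is to treat any number of orbits. We first show that $\HH_{M^\lambda}\cong\CC^m$ for every $\lambda$ (Theorem~\ref{thm:one}). We then classify the direct sums of permutation modules for which $\HH_\rho$ is smooth (Theorem~\ref{thm:smooth}). Writing $\one$ for the trivial representation, they are
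\begin{align*}
&M^\lambda\oplus\CC[S_n]^{\oplus l} &&\text{with $\lambda$ arbitrary and } l\le 2,\\
&(M^{(k^m)})^{\oplus c}\oplus\one^{\oplus j} &&\text{with } m\le2,\text{ or with } j\le 1\text{ and } c+j\le 3.
\end{align*}
The main step is the case of two orbits. There $\HH_{M^\lambda\oplus M^\mu}$ is irreducible precisely when one of the partitions is $(n)$ or $(1^n)$, or when both are the same rectangle (Theorem~\ref{thm:two}). Along the way we correct two assertions of \cite{DK}, see Remarks~\ref{rem:fibers} and~\ref{rem:row7}.

Connectedness does not extend to several orbits. For every sufficiently large $n$ there is a direct sum $\rho$ of permutation modules such that $\HH_\rho$ is disconnected (Theorem~\ref{thm:disconnected}), in contrast with Hartshorne's theorem \cite{Har} for ordinary Hilbert schemes. In particular, an irreducible component of $\HH_\rho$ need not meet the smoothable component, a point left open in \cite[Remark~3.3]{DK}.

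The case of one orbit is closely related to earlier work in Springer theory. The family which turns out to be universal comes from the equivariant cohomology of a Springer fiber \cite{KP}, and Freitas and Mukhin \cite{FM} give equations for it. Polishchuk and Van den Bergh \cite[Theorem~B]{PV}, building on work of Kato \cite{Kat1}, proved that it defines a fully faithful functor of derived categories; see also \cite{Kat2}. This determines the self-extensions of the Tanisaki quotient, and Theorem~\ref{thm:one} can be deduced from it. We give a short direct proof, in the spirit of the highest weight argument for Weyl modules \cite{CP}, because it also describes the functor of points for several orbits. To our knowledge, Theorems~\ref{thm:smooth}, \ref{thm:two} and~\ref{thm:disconnected} have no counterpart in that literature. The model for Theorem~\ref{thm:smooth} is Cheah's classification of smooth nested Hilbert schemes \cite{Che}, which we use.

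Section~\ref{sec:prelim} collects background. Section~\ref{sec:one} treats one orbit, Section~\ref{sec:smooth} contains the classification, and the disconnected example is built in Section~\ref{sec:disc}. Section~\ref{sec:concl} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Specht polynomials}
We refer to \cite{Ful} for the representation theory. Let $\mm=(x_1,\ldots,x_n)$, let $\Lambda=P^{S_n}$ with homogeneous maximal ideal $\Lambda_+$, and let $p_j$ and $e_j$ be the power sums and the elementary symmetric polynomials. We write $\lambda'$ for the transpose of a partition and $\unlhd$ for the dominance order. The multiplicity of the Specht module $S^\kappa$ in $M^\lambda$ is the Kostka number $K_{\kappa\lambda}$. It is non-zero if and only if $\kappa\unrhd\lambda$, and $K_{\lambda\lambda}=1$. Hence the $M^\lambda$ form a $\ZZ$-basis of the representation ring. An orbit in $\CC^n$ has \emph{type} $\lambda$ if the distinct coordinates of its points have multiplicities $\lambda_1,\lambda_2,\ldots$; its coordinate ring is then $M^\lambda$.

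Let $T$ be a tableau of shape $\lambda$, filled bijectively with $[n]$. We regard its columns as subsets $C\subseteq[n]$ and put
\[F_C(t)=\prod_{i\in C}(t-x_i).\]
The Specht polynomial $\spe_T$ is the product of the Vandermonde determinants of the columns. These polynomials span a copy of $S^\lambda$ in degree $d(\lambda)=\sum_i(i-1)\lambda_i$. Let $G_T$ be the column stabilizer and $\varepsilon_T=|G_T|^{-1}\sum_{\sigma\in G_T}\sgn(\sigma)\sigma$. Then
\begin{equation}\label{eq:eps}
\varepsilon_TP=\spe_T\cdot P^{G_T},\qquad \varepsilon_TS^\lambda=\CC\spe_T,\qquad \varepsilon_TS^\kappa=0\ \text{ unless }\kappa\unlhd\lambda.
\end{equation}
In particular, for a symmetric ideal $I$, the module $S^\lambda$ occurs in $P/I$ if and only if $\spe_T\notin I$.

\subsection{Tanisaki ideals}
The Tanisaki ideal $I_\lambda$ is generated by the polynomials $e_r(x_S)$ with $S\subseteq[n]$, $|S|=n-j$ and $\lambda'_1+\cdots+\lambda'_j-j<r\le n-j$, where $j\geq 0$. Put $R_\lambda=P/I_\lambda$.

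\begin{theorem}[{\cite{Tan,BG,GP}, see also \cite[Section~3.2]{DK}}]\label{thm:tanisaki}
We have $R_\lambda\cong M^\lambda$, and $I_\lambda$ contains every homogeneous symmetric ideal $I$ such that $S^\lambda$ occurs in $P/I$.
\end{theorem}

Thus $I_\lambda$ is the only homogeneous ideal in $\HH_{M^\lambda}$, and $I_\lambda\subseteq I_\mu$ if and only if $\lambda\unlhd\mu$. Passing to the ideal $\gr I$ of top degree forms, we also get, for every symmetric ideal $I$,
\begin{equation}\label{eq:colength}
\spe_T\notin I\quad\Longrightarrow\quad\dim P/I\ge\dim M^\lambda.
\end{equation}

\begin{lemma}\label{lem:gens}
Let $\lambda$ have $m$ parts.
\begin{enumerate}
\item The invariants of $R_\lambda$ under the permutations of $x_{j+1},\ldots,x_n$ are generated by $x_1,\ldots,x_j$. For $j=1$ they form the ring $\CC[x_1]/(x_1^m)$.
\item The space $(I_\lambda/\mm I_\lambda)^{S_n}$ is spanned by $p_1,\ldots,p_m$.
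\item Let $\lambda=(k^m)$ with $k,m\ge2$, and let $\lambda^+=(k+1,k^{m-2},k-1)$. Then $I_\lambda=(\Lambda_+,x_1^m,\ldots,x_n^m)$, and $I_{\lambda^+}$ is generated by $I_\lambda$ and the square-free monomials of degree $n-k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The corresponding invariants of $P$ are $\Lambda[x_1,\ldots,x_j]$, and $\dim(M^\lambda)^{S_{n-1}}=m$.

(2) We have $I_\lambda^{S_n}=\Lambda_+$, and $p_j=\sum_ix_i^{j-m}x_i^m\in\mm I_\lambda$ for $j>m$.

(3) Modulo $\Lambda_+P$, the polynomial $\pm e_r(x_S)$ is the complete symmetric polynomial of degree $r$ in the $j$ variables outside $S$. For $r>j(m-1)$ each of its monomials is divisible by some $x_i^m$. This gives the first claim. The generators for $\lambda$ and $\lambda^+$ differ only for $j=k$, where $\lambda^+$ allows $r=n-k$.
\end{proof}

\subsection{Invariant Hilbert schemes}
Let $B$ be a finitely generated $\CC$-algebra and $P_B=B\otimes P$. A $B[S_n]$-module has \emph{type} $\rho$ if it is finite projective over $B$ and its fibers at closed points are isomorphic to $\rho$. The $B$-points of $\HH_\rho$ are the symmetric ideals $I\subseteq P_B$ with $P_B/I$ of type $\rho$. The scheme $\HH_\rho$ is open and closed in the fixed locus of $S_n$ on $\Hilb_{\dim\rho}(\CC^n)$. The Hilbert--Chow morphism $\gamma\colon\HH_{M^\lambda}\to\CC^n/S_n$, $I\mapsto I\cap\Lambda$, is projective \cite[Proposition~3.12]{Bri}.

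An ideal is \emph{smoothable} if it lies in the closure of the locus of radical ideals in $\HH_\rho$. If non-empty, this closure is an irreducible component \cite[Section~3.1]{DK}. So $\HH_\rho$ is reducible and singular as soon as a connected subset contains both a smoothable and a non-smoothable ideal.

At a disjoint union $Z_1\sqcup Z_2$ of symmetric subschemes, $\HH_{\rho_1\oplus\rho_2}$ is \'etale locally isomorphic to $\HH_{\rho_1}\times\HH_{\rho_2}$. Hence $Z_1\sqcup Z_2$ is smoothable if and only if both $Z_i$ are. Also, if $\HH_\rho$ is singular, then so is $\HH_{\rho\oplus M^\lambda}$.

Write $P=\bar P[u]$, where $u=p_1$ and $\bar P$ is generated by the $x_i-x_j$, and put $\bar I_\lambda=I_\lambda\cap\bar P$. For symmetric ideals $I,J\subseteq\bar P$ of finite colength,
\begin{equation}\label{eq:star}
I*J:=(I\cap J)+u(I+J)+u^2P=\lim_{s\to0}\ (I,u)\cap(J,u-s).
\end{equation}
Indeed, the intersection contains $I\cap J$, $(u-s)I$, $uJ$ and $u(u-s)$, and the colengths agree.

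Finally, $\Hilb_{l,l+1}(\CC^d)$ denotes the scheme of nested pairs of subschemes of lengths $l$ and $l+1$.

\begin{theorem}[\cite{Fog,Che}]\label{thm:cheah}
The scheme $\Hilb_l(\CC^d)$ is smooth for $d\le2$. For $d\ge3$ it is smooth if and only if $l\le3$, and $\Hilb_{l,l+1}(\CC^d)$ is smooth if and only if $l\le2$.
\end{theorem}

\section{A Single $S_n$-Orbit}\label{sec:one}

Let $\lambda\vdash n$ have $m$ parts, of which $m_j$ are equal to $j$. Let $X_\lambda=\Spec A_\lambda\cong\CC^m$ be the space of tuples $(g_j)_{j\geq 1}$ of monic polynomials in $t$ with $\deg g_j=m_j$. We identify $\CC^n/S_n$ with the space of monic polynomials of degree $n$.

\begin{theorem}\label{thm:one}
There is an isomorphism $\HH_{M^\lambda}\cong X_\lambda\cong\CC^m$ under which the Hilbert--Chow morphism becomes $(g_j)\mapsto\prod_jg_j^{\,j}$.
\end{theorem}

\begin{remark}\label{rem:fibers}
The points of the fiber of $\gamma$ over $f$ are therefore the factorizations $f=\prod_j g_j^{\,j}$. There can be more than one, contrary to the assertion on singleton fibers in \cite[Theorem~3.4]{DK}. For $\lambda=(2,1,1)$ and $f=t^2(t-1)^2$, one may take $g_2=t$ or $g_2=t-1$.
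\end{remark}

\subsection{Column polynomials}
The proof rests on the following identity.

\begin{lemma}\label{lem:lagrange}
Let $C\ne C'$ be columns of a tableau $T$ of shape $\lambda$ with $|C'|\le|C|$. Let $\kappa\lhd\lambda$ be obtained by moving a box from row $|C'|$ to row $|C|+1$. If $r(t)$ is the remainder of $F_C$ on division by $F_{C'}$, then the coefficients of $r(t)\spe_T$ lie in the ideal generated by the Specht polynomials of shape $\kappa$.
\end{lemma}

\begin{proof}
By Lagrange interpolation,
\[r(t)\spe_T=\sum_{i\in C'}\frac{F_C(x_i)\,\spe_T}{F_{C'\setminus i}(x_i)}\,F_{C'\setminus i}(t).\]
Up to sign, the fraction is the Specht polynomial obtained by replacing the columns $C,C'$ with $C\cup i$, $C'\setminus i$. It has shape $\kappa$.
\end{proof}

Fix $T$, with columns $C_1,C_2,\ldots$ from left to right. The ring $P^{G_T}$ is the polynomial ring on the coefficients of the $F_{C_j}$. Sending $F_{C_j}$ to $g_jg_{j+1}\cdots$ defines a graded surjection $\chi\colon P^{G_T}\to A_\lambda$. It identifies $X_\lambda$ with the closed subscheme on which $F_{C_{j+1}}$ divides $F_{C_j}$ for all $j$. For $a\in\CC^m$, let $[a]\in X_\lambda$ be the point with $g_j=\prod_{\lambda_i=j}(t-a_i)$. Then $\chi(f)([a])$ is the value of $f$ at the point of $\CC^n$ whose coordinates in row $i$ of $T$ equal $a_i$. In particular, $\chi(p_j)([a])=\sum_i\lambda_ia_i^j$. Grouping equal coordinates and using the Vandermonde determinant shows
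\begin{equation}\label{eq:hsop}
\textstyle\sum_i\lambda_ia_i^j=0\ \text{ for }j=1,\ldots,m\quad\Longrightarrow\quad a=0.
\end{equation}

Suppose that $\rho$ contains $S^\lambda$ exactly $c$ times and contains no $S^\kappa$ with $\kappa\lhd\lambda$. Let $I$ be a $B$-point of $\HH_\rho$. By \eqref{eq:eps},
\[P_B^{G_T}/\{f: f\spe_T\in I\}\cong\varepsilon_T(P_B/I)\]
is projective of rank $c$ over $B$. By Lemma~\ref{lem:lagrange} it is a quotient ring of $B\otimes A_\lambda$. We obtain a morphism
\[\pi\colon\HH_\rho\longrightarrow\Hilb_c(X_\lambda).\]
In the other direction, a $B$-point $Y$ of $\Hilb_c(X_\lambda)$ gives the symmetric ideal
\begin{equation}\label{eq:IY}
I(Y)=\bigl\{f\in P_B:\ \chi\bigl(\varepsilon_T(g\cdot\sigma f)/\spe_T\bigr)=0\text{ in }\OO(Y)\text{ for all }g\in P,\ \sigma\in S_n\bigr\}.
\end{equation}
By construction $I\subseteq I(\pi(I))$.

\begin{proof}[Proof of Theorem~\ref{thm:one}]
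Let $I$ be a $B$-point of $\HH_{M^\lambda}$ and $Y=\pi(I)$, so $\OO(Y)=B$. We claim that $I=I(Y)$. For $B=\CC$ this follows from \eqref{eq:colength}, because $\spe_T\notin I(Y)$. In general, the expressions in \eqref{eq:IY} are $B$-linear forms on the projective module $P_B/I$. By the case $B=\CC$ they span the dual of every closed fiber. By Nakayama's lemma they generate the dual module, so their common kernel is zero. This proves the claim, and therefore $\pi\colon\HH_{M^\lambda}\to X_\lambda$ is a monomorphism.

By \eqref{eq:IY}, $I$ contains $f-\chi(f)$ for every $f\in\Lambda$. So $\gamma$ is the composition of $\pi$ with $(g_j)\mapsto\prod g_j^{\,j}$. As $\gamma$ is proper, so is $\pi$, and hence $\pi$ is a closed immersion. If $a\in\CC^m$ has distinct coordinates, then $\spe_T$ does not vanish at the corresponding point of $\CC^n$, so $\pi$ maps the ideal of its orbit to $[a]$. These points are dense in the reduced scheme $X_\lambda$. Thus $\pi$ is an isomorphism.
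\end{proof}

We write $\II_\lambda\subseteq A_\lambda\otimes P$ for the universal ideal and $\tilde R_\lambda$ for the quotient by it. The ideal $\II_\lambda$ is homogeneous by \eqref{eq:IY}, so its fiber over the origin is $I_\lambda$.

\subsection{Splitting off a minimal summand}

\begin{proposition}\label{prop:quot}
Let $\rho=(M^\lambda)^{\oplus c}\oplus\tau$, where $\tau$ contains no $S^\kappa$ with $\kappa\unlhd\lambda$. Assume that $c=1$ or that $\lambda$ is a rectangle. Then the $B$-points of $\HH_\rho$ correspond naturally to the pairs $(Y,Q)$, where $Y$ is a $B$-point of $\Hilb_c(X_\lambda)$ and $Q$ is an equivariant quotient of the $P_B$-module $I(Y)$ of type $\tau$.
\end{proposition}

\begin{proof}
The claim in the previous proof, applied over the ring $\OO(Y)$, shows that $I(Y)$ is the kernel of $P_B\to\OO(Y)\otimes_{A_\lambda}\tilde R_\lambda$. If $\lambda$ is a rectangle, then $\chi$ maps $\CC[p_1,\ldots,p_m]$ isomorphically onto $A_\lambda$. So in both cases $\chi(\Lambda)$ generates $\OO(Y)$ over $B$, and the map is surjective. Hence $P_B/I(Y)$ has type $(M^\lambda)^{\oplus c}$, and $I(Y)$ commutes with base change.

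To $I$ we attach $Y=\pi(I)$ and $Q=I(Y)/I$. Conversely, given $(Y,Q)$, the kernel $I$ of $I(Y)\to Q$ is a $B$-point of $\HH_\rho$ with $\pi(I)\supseteq Y$. Both subschemes are flat of degree $c$, so they agree.
\end{proof}

\section{Classification of the Smooth Invariant Hilbert Schemes}\label{sec:smooth}

\begin{theorem}\label{thm:smooth}
Let $\rho\neq 0$ be a direct sum of permutation modules. Then $\HH_\rho$ is smooth if and only if $\rho$ has one of the following forms:
\begin{enumerate}
\item[(a)] $M^\lambda\oplus\CC[S_n]^{\oplus l}$, where $\lambda\vdash n$ is arbitrary and $l\le2$;
\item[(b)] $(M^{(k^m)})^{\oplus c}\oplus\one^{\oplus j}$, where $n=km$, and either $m\le2$, or $j\le1$ and $c+j\le3$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:two}
The scheme $\HH_{M^\lambda\oplus M^\mu}$ is irreducible if one of $\lambda,\mu$ equals $(n)$ or $(1^n)$, or if $\lambda=\mu$ is a rectangle. In all other cases it is reducible and singular.
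\end{theorem}

Both theorems are proved in Subsection~\ref{subsec:proofs}.

\subsection{Three explicit families}
Let $\dd=(x_i-x_j)$, so that $P/\dd=\CC[u]$. An equivariant $P$-module on which $S_n$ acts trivially is annihilated by $\dd$. The case $k=1$, $j=0$ of the next result is \cite[Proposition~5.3]{DK}.

\begin{proposition}\label{prop:rect}
Let $n=km$ with $m\ge2$, and let $\rho=(M^{(k^m)})^{\oplus c}\oplus\one^{\oplus j}$. Then
\[\HH_\rho\cong\Hilb^{S_m}_{\CC[S_m]^{\oplus c}\oplus\one^{\oplus j}}(\CC^m).\]
For $j=0$ this scheme is $\Hilb_c(\CC^m)$.
\end{proposition}

\begin{proof}
Let $\lambda=(k^m)$ and identify $A_\lambda$ with $A=\CC[p_1,\ldots,p_m]$. Then $\tilde R_\lambda=P/K$ for a homogeneous ideal $K$. Since $P/K$ is flat over $A$, we have $K/(p_1,\ldots,p_m)K=I_\lambda/(p_1,\ldots,p_m)$. By Lemma~\ref{lem:gens}(2), $K$ is generated by a representation without invariants. In particular, $K\subseteq\dd$.

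Let $(Y,Q)$ be as in Proposition~\ref{prop:quot}, and let $J\subseteq B\otimes A$ be the ideal of $Y$. Then $K$ maps to zero in $Q$, and $I(Y)/(B\otimes K)=J\otimes_AP/K$ by flatness. So the possible $Q$ are the quotients of $J\otimes_AP/\dd$ which are projective of rank $j$ over $B$. This description involves only the surjection $A\to P/\dd$. In suitable coordinates this is the restriction of functions from $\CC^m$ to a coordinate axis, whatever the value of $k$. Both claims follow.
\end{proof}

Let $N_l$ be the fiber over the origin of the morphism $\Hilb_{l,l+1}(\CC^n)\to\CC^n$ which records the residual point. Translations give $\Hilb_{l,l+1}(\CC^n)\cong N_l\times\CC^n$ over $\CC^n$. For example, $N_1$ is the blow-up of $\CC^n$ at a point.

\begin{proposition}\label{prop:reg}
If $\mu\ne(1^n)$ has $m$ parts and $l\geq 1$, then $\HH_{\CC[S_n]^{\oplus l}\oplus M^\mu}\cong N_l\times\CC^m$.
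\end{proposition}

\begin{proof}
Apply Proposition~\ref{prop:quot} with $\lambda=(1^n)$. If $J\subseteq B\otimes\Lambda$ is the ideal of $Y$, then $I(Y)=J\otimes_\Lambda P$. The module $L=Q^{S_n}$ is a quotient $J/J'$ which is invertible over $B$. So $J'\subseteq J$ is a point of $\Hilb_{l,l+1}(\CC^n/S_n)$, and $\Lambda$ acts on $L$ through its residual point $\Lambda\to B$. Now $Q$ is a quotient of $L\otimes_\Lambda P$, hence equals $L\otimes_BP_B/I'$ for a unique $B$-point $I'$ of $\HH_{M^\mu}$ over the residual point. Conversely, any such $J'\subseteq J$ and $I'$ define a pair $(Y,Q)$. Our scheme is therefore $\Hilb_{l,l+1}(\CC^n)\times_{\CC^n}\HH_{M^\mu}$, and Theorem~\ref{thm:one} applies.
\end{proof}

\begin{proposition}\label{prop:triv}
If $\lambda$ has $m\ge2$ parts, then $\HH_{M^\lambda\oplus\one}$ is the blow-up of $X_\lambda\times\Spec\CC[u]$ along the complete intersection defined by
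\[h_j=n^{1-j}u^j-\chi(p_j),\qquad j=1,\ldots,m.\]
It is irreducible, and it is smooth if and only if $\lambda$ is a rectangle.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:quot}, the scheme is $\operatorname{Proj}\Sym\mathcal F$ for the $A_\lambda[u]$-module $\mathcal F=(\II_\lambda/\dd\II_\lambda)^{S_n}$. By Lemma~\ref{lem:gens}(2) and the graded Nakayama lemma, $\mathcal F$ is generated by the classes $\xi_j$ of $p_j-\chi(p_j)$ for $j\le m$. They satisfy $h_i\xi_j=h_j\xi_i$, and the natural map $\mathcal F\to A_\lambda[u]$ sends $\xi_j$ to $h_j$. The $h_j$ form a regular sequence by \eqref{eq:hsop}. Hence $\mathcal F$ is isomorphic to the ideal $(h_1,\ldots,h_m)$, and $\Sym\mathcal F$ is its Rees algebra.

For a rectangle the center of the blow-up is smooth. Otherwise $A_\lambda[u]$ is generated in degrees less than $m$, so $h_m$ has no linear term. The chart $\xi_1=1$ has dimension $m+1$ and is cut out of $\CC^{2m}$ by the $m-1$ equations $h_j=\xi_jh_1$, $j\geq 2$. The last one has no linear term, so the origin is singular.
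\end{proof}

\subsection{Homomorphisms between Tanisaki ideals and their quotients}
Non-smoothable ideals will come from two different orbits on which many power sums agree.

\begin{lemma}\label{lem:moments}
Let $\lambda$ have $m$ parts and let $0<b<n$. Assume that $\lambda$ is not a rectangle, or that $\lambda=(k^m)$ with $k\nmid b$. Then the system
\[\textstyle\sum_i\lambda_ia_i^j=b,\qquad j=1,\ldots,m,\]
has a solution $a\in\CC^m\setminus\{0,1\}^m$.
\end{lemma}

\begin{proof}
By \eqref{eq:hsop} and B\'ezout's theorem there are $m!$ solutions, counted with multiplicity. A solution in $\{0,1\}^m$ is the indicator vector of a set $S$ with $\sum_{i\in S}\lambda_i=b$. Let $s=|S|$, so $0<s<m$. The system says that
\[\sum_{i\notin S}\lambda_i\bigl(q(a_i)-q(0)\bigr)+\sum_{i\in S}\lambda_i\bigl(q(a_i)-q(1)\bigr)=0\]
for all polynomials $q$ of degree at most $m$. By Hermite interpolation for $q'$, we can prescribe the Taylor coefficients of $q$ of orders $1,\ldots,m-s$ at $0$ and of orders $1,\ldots,s$ at $1$. Give $a_i$ weight $s$ for $i\notin S$, and give $a_i-1$ weight $m-s$ for $i\in S$. We obtain equations whose forms of lowest weight are
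\[\sum_{i\notin S}\lambda_ia_i^j\quad(1\le j\le m-s),\qquad\sum_{i\in S}\lambda_i(a_i-1)^j\quad(1\le j\le s).\]
These form a regular sequence by \eqref{eq:hsop}, so the solution has multiplicity at most $s!\,(m-s)!$. The sum of these bounds over all $S$ is the number of orderings of $[m]$ in which some initial segment of the parts has sum $b$.

It remains to find an ordering without this property. We may assume that some $S$ exists, so $\lambda$ is not a rectangle. Then there are $i\in S$ and $j\notin S$ with $\lambda_i\ne\lambda_j$. List $S\setminus i$ first, then $j$, then $i$, then the rest.
\end{proof}

\begin{lemma}\label{lem:hom}
Let $(1^n)\ne\lambda\unlhd\mu\ne(n)$, and assume that $\lambda$ and $\mu$ are not the same rectangle. Then there is a non-zero equivariant $P$-linear map $\varphi\colon I_\lambda\to R_\mu$ with $\varphi(\Lambda_+)=0$.
\end{lemma}

\begin{proof}
Let $m$ and $m'$ be the numbers of parts of $\lambda$ and $\mu$.

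\emph{Case 1: Lemma~\ref{lem:moments} applies to $\lambda$ and some part $b$ of $\mu$.} Here we will not use $\lambda\unlhd\mu$. Let $a$ be the solution given by the lemma, and let $a'\in\{0,1\}^{m'}$ be the indicator vector of the chosen part. Let $\II,\II'\subseteq P[s]$ be the pull-backs of $\II_\lambda,\II_\mu$ along $s\mapsto[sa]$ and $s\mapsto[sa']$. They are homogeneous for $\deg s=1$, and their quotients are free over $\CC[s]$. The natural map $\Phi\colon\II\to P[s]/\II'$ is non-zero, since the two subschemes are disjoint for $s=1$. Let $s^e$ be the largest power of $s$ dividing all its values. Reducing $s^{-e}\Phi$ modulo $s$ gives a non-zero map $\varphi\colon I_\lambda\to R_\mu$ of degree $-e$. For $j\le m$ we have $p_j-bs^j\in\II\cap\II'$, so $\varphi(p_j)=0$. By Lemma~\ref{lem:gens}(2), $\varphi(\Lambda_+)\subseteq(\mm R_\mu)^{S_n}=0$.

In the remaining cases $\lambda=(k^m)$ with $k\ge2$, and $k$ divides all parts of $\mu\ne\lambda$.

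\emph{Case 2: $\mu$ is not a rectangle.} Move a box from a longest row of $\mu$ to a shortest one. The result $\mu^-\lhd\mu$ has $m'$ parts, and Case~1 gives a homogeneous map $\varphi\colon I_\lambda\to R_{\mu^-}$. By Lemma~\ref{lem:gens}(3), $\varphi(x_1^m)\ne0$. By Lemma~\ref{lem:gens}(1), this element is a scalar multiple of $x_1^j$ for some $j<m'$, and it stays non-zero in $R_\mu$. So we may compose $\varphi$ with $R_{\mu^-}\to R_\mu$.

\emph{Case 3: $\mu$ is a rectangle.} Then $m'\le m/2$. Apply Case~1 to $\lambda^+$ and $\mu$, keeping the notation. We claim that $e<m$. The polynomial $f=\prod_i(x_1-sa_i)$ lies in $\II$, because $\prod_jg_j(x_1)$ vanishes on the general fiber of the universal family. If $f$ were in $\II'$, then $0$ and $1$ would be among the $a_i$. The measures $\sum\lambda^+_i\delta_{a_i}$ and $(n-b)\delta_0+b\delta_1$ would then be supported on a common set of at most $m$ points and have the same moments up to order $m$. They would be equal, contradicting $a\notin\{0,1\}^m$. So $\Phi(f)\neq0$, and $e\le m$. If $e=m$, then $\varphi(x_1^m)$ is a non-zero constant, contradicting $\varphi(p_m)=0$. This proves the claim.

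It follows that $\varphi(x_{k+1}\cdots x_n)$ has degree at least $k(m-1)-(m-1)$. This exceeds $k(m'-1)$, since $k(m-m')\ge m$. By Lemma~\ref{lem:gens}(1) the element is a polynomial in $x_1,\ldots,x_k$, and $x_i^{m'}=0$ in $R_\mu$, so it is zero. By Lemma~\ref{lem:gens}(3), the restriction of $\varphi$ to $I_\lambda$ is non-zero.
\end{proof}

\subsection{Proofs of the classification theorems}\label{subsec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
The irreducible cases follow from Propositions~\ref{prop:quot}, \ref{prop:reg} and~\ref{prop:triv}. In the other cases we find symmetric ideals $I,J\subseteq\bar P$ with the following properties:
\begin{itemize}
\item $I*J$ lies in the same connected component as $\bar I_\lambda*\bar I_\mu$;
\item each of $\bar P/I$ and $\bar P/J$ contains $\one$ exactly once;
\item $\dim\bar P/I$ exceeds both $\dim M^\lambda$ and $\dim M^\mu$.
\end{itemize}
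This suffices. By \eqref{eq:star}, the ideal $\bar I_\lambda*\bar I_\mu$ is smoothable and its connected component contains $(I,u)\cap(J,u-1)$. If the latter were smoothable, then $\bar P/I$ and $\bar P/J$ would each be a single permutation module. They would be $M^\lambda$ and $M^\mu$ in some order, contradicting the third property.

If $\lambda$ and $\mu$ are incomparable, take $I=\bar I_\lambda\cap\bar I_\mu$ and $J=\bar I_\lambda+\bar I_\mu$. Then $I*J=\bar I_\lambda*\bar I_\mu$, and the other two properties are clear.

Otherwise we may assume $\lambda\unlhd\mu$. Take $\varphi$ as in Lemma~\ref{lem:hom}. It vanishes on $uP$. Let $I\subsetneq\bar I_\lambda$ be the kernel of its restriction to $\bar I_\lambda$, and let $J/\bar I_\mu$ be its image, which has no invariants. Only the first property needs proof. Since $I_\lambda\subseteq I_\mu$, the map $\psi\colon I_\lambda\to R_\mu$ taking the coefficient of $u$ is $P$-linear. Each map $\psi+s\varphi$ sends $u$ to $1$, so it is surjective, and the kernels form a family in $\HH_{M^\lambda\oplus M^\mu}$. For $s=0$ the kernel is $\bar I_\lambda*\bar I_\mu$. For $s\ne0$ it contains $I$, $u^2$, and $ug-s^{-1}f$ whenever $f\in\bar I_\lambda$ and $g\in J$ satisfy $\varphi(f)=g$ in $R_\mu$. So the limit for $s\to\infty$ contains $I*J$, and it equals $I*J$ by comparing colengths.
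\end{proof}

\begin{remark}\label{rem:row7}
For $n\ge3$ and $\lambda=\mu=(n-1,1)$ we get a reducible $\HH_\rho$ with $\dim\rho=2n$. So the irreducibility assertion of \cite[Theorem~4.2]{DK} fails for Row~7 of the table given there. A non-smoothable point is the disjoint union of the scheme in Row~6 and a reduced point on the diagonal.
\end{remark}

One obstruction involving three orbits remains.

\begin{lemma}\label{lem:three}
Let $n\ge3$, let $\mu=(k^m)$ with $k\ge2$ and $m\geq 1$, and let $\nu\in\{\mu,(n)\}$. Then $\HH_\rho$ is singular for $\rho=\CC[S_n]\oplus M^\mu\oplus M^\nu$.
\end{lemma}

\begin{proof}
On the closure of the union of the orbits of type $\mu$, every symmetric polynomial is a polynomial in $p_1,\ldots,p_m$. This set is stable under diagonal translations, and $n-m\ge2$. So we can choose homogeneous generators $z_1=u$ and $z_2,\ldots,z_n\in\bar P$ of $\Lambda$ such that $z_{n-1}$ and $z_n$ vanish on all orbits of types $\mu$ and $\nu$.

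For linearly independent $a,b\in\CC^n$, let $I_{a,b}$ be the kernel of the surjection
\[(z_1,\ldots,z_n)P\longrightarrow R_\mu\oplus R_\nu,\qquad z_i\longmapsto(a_i,b_i).\]
The map is well defined because the $z_i$ form a regular sequence and annihilate the target. The $I_{a,b}$ form a connected family in $\HH_\rho$.

If $a,b$ are the first and the last unit vector, then $I_{a,b}=I'*\bar I_\mu$, where $(I',u)$ is a point of $\HH_{\CC[S_n]\oplus M^\nu}$. That scheme is irreducible, so $I_{a,b}$ is smoothable by \eqref{eq:star}.

Now let $a,b$ be the last two unit vectors. Consider $I$ near $I_{a,b}$ and $y=\pi(I)\in X_{(1^n)}=\CC^n/S_n$. Then $z_{n-1}-z_{n-1}(y)$ and $z_n-z_n(y)$ are linearly independent modulo $I$, as this is an open condition. If $I$ were radical, both would vanish on the free orbit and be constant on the union of the other two orbits, so they would be dependent. Thus this $I_{a,b}$ is not smoothable.
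\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
The fixed locus of a finite group on a smooth complex variety is smooth. So $\HH_\rho$ is always smooth for $n\le2$, where every $\rho$ has the form (b). Let $n\ge3$. By Theorems~\ref{thm:cheah} and~\ref{thm:one} and Propositions~\ref{prop:rect} and~\ref{prop:reg},
\begin{equation}\label{eq:regsmooth}
\HH_{M^\lambda\oplus\CC[S_n]^{\oplus l}}\text{ is smooth if and only if }l\le2.
\end{equation}

Next let $\rho=(M^{(k^m)})^{\oplus c}\oplus\one^{\oplus j}$. If $S_n$ acts trivially on $\rho$, then $\HH_\rho$ is a Hilbert scheme of points on a line and is smooth. Otherwise $c\geq 1$ and $m\ge2$, and Proposition~\ref{prop:rect} reduces us to $k=1$. For $m=2$ the scheme is then smooth. For $m\ge3$ smoothness forces $j\le1$ by Lemma~\ref{lem:three}, and is then equivalent to $c+j\le3$ by \eqref{eq:regsmooth}.

Finally, let $\HH_\rho$ be smooth, and write $\rho=\CC[S_n]^{\oplus l}\oplus\rho'$, where $\rho'$ is the sum of the remaining permutation modules. If $\rho'$ has at most one summand, then \eqref{eq:regsmooth} applies. Otherwise recall that every partial sum of $\rho$ has a smooth Hilbert scheme. Theorem~\ref{thm:two} and Proposition~\ref{prop:triv} give $\rho'=(M^{(k^m)})^{\oplus c}\oplus\one^{\oplus j}$ with $k\ge2$. Lemma~\ref{lem:three} gives $l=0$, and we are in the case just treated.
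\end{proof}

\section{A Disconnected Invariant Hilbert Scheme}\label{sec:disc}

\begin{theorem}\label{thm:disconnected}
For every sufficiently large $n$ there is a direct sum $\rho$ of permutation modules of $S_n$ such that $\HH_\rho$ is disconnected.
\end{theorem}

We will index certain partitions by the faces of a product of two simplices, and take one permutation module for each vertex. The Specht module of an edge then occurs twice, so an ideal supported at the origin determines a direction for each edge. The multiplicities of the $2$-faces force linear dependences among these directions. We construct a solution of these conditions which cannot be moved.

\subsection{Multiplicity spaces}
Let $E_\kappa=\Hom_{S_n}(S^\kappa,P)$. Given a tableau $T$ of shape $\kappa$, we identify $\xi\in E_\kappa$ with the polynomial $\xi(\spe_T)/\spe_T$, and we call its degree the \emph{weight}. So $E_\kappa$ consists of those $g\in P^{G_T}$ for which $g\spe_T$ is $\kappa$-isotypic. Exchanging two columns of equal height fixes $\spe_T$, and therefore fixes every $g\in E_\kappa$.

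Assume from now on that the partitions under consideration have $m$ parts and at least three columns of each height $h\le m$. Put $y_C=\sum_{i\in C}x_i$, let $s_h$ be the average of the $y_C$ over the columns of height $h$, and let
\[q_h=\sum_{|C|=h}\bigl(y_C^2-e_2(x_C)\bigr)-\sum_{|C|=h+1}e_2(x_C).\]
Both $s_h$ and $q_h$ lie in $E_\kappa$. To see this, take the linear endomorphism of $\CC[x]$ which sends $x^{h-1}$ to $x^h$, respectively to $x^{h+1}$, and kills the other monomials. The sum of its actions on the factors of $P=\CC[x]^{\otimes n}$ commutes with $S_n$. By the bialternant formula for Schur polynomials, it sends $\spe_T$ to a non-zero multiple of $s_h\spe_T$, respectively to $q_h\spe_T$. By invariance under column exchanges, the weight one part of $E_\kappa$ is thus
\[U_\kappa=\langle s_1,\ldots,s_m\rangle,\qquad\text{and}\quad p_1=\textstyle\sum_h(\kappa_h-\kappa_{h+1})s_h.\]

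By the branching rule, $S^\kappa$ with $\kappa\ne\lambda$ occurs in $P_1\otimes S^\lambda$ if and only if $\kappa$ arises from $\lambda$ by moving one box, and then it occurs once. In that case multiplication induces a linear map $\theta\colon E_\lambda\to E_\kappa$, unique up to a scalar. Let $\alpha_k\in\ZZ^m$ have entries $1,-1$ in positions $k,k+1$ and zeros elsewhere.

\begin{lemma}\label{lem:theta}
Let $2\le k\le m-2$ and let $T$ have shape $\lambda$.
\begin{enumerate}
\item Let $\kappa=\lambda-\alpha_k$, and let $T'$ arise from $T$ by moving the last entry of row $k$ to row $k+1$. Then $\theta$ preserves weights. It can be scaled so that $\theta(g)\spe_{T'}$ is the $\kappa$-isotypic part of $g\spe_{T'}$ for every $G_{T'}$-invariant $g\in E_\lambda$. With $N=\lambda_k-\lambda_{k+1}$ we then have $\theta(1)=1$, $\theta(p_1)=p_1$, and
\[\theta(s_h)=s_h\quad(h\ne k),\qquad N\theta(s_k)=s_{k-1}+(N-2)s_k+s_{k+1}.\]
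In particular, $\theta\colon U_\lambda\to U_\kappa$ is bijective.
\item Let $\kappa=\lambda-\alpha_k-\alpha_{k+1}$. Then $\theta$ maps $U_\lambda$ onto the weight zero part of $E_\kappa$, with kernel $\langle p_1,\ s_h:h\ne k,k+1\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e=1$ in case (1) and $e=2$ in case (2). Let $T'$ arise by moving the last entry $i$ of row $k$ to row $k+e$. The polynomial $\spe_T$ has degree $k-1$ in $x_i$, and $i$ joins a column of height $k+e-1$. By Laplace expansion of the Vandermonde determinant, $\varepsilon_{T'}(x_i^e\spe_T)$ is a non-zero multiple of $\spe_{T'}$, and smaller powers of $x_i$ give zero.

The $\kappa$-isotypic part of $\varepsilon_{T'}(x_i\otimes\spe_T)\in P_1\otimes S^\lambda$ corresponds to a multiple of $\spe_{T'}$, by \eqref{eq:eps}. Hence there is a constant $c$ such that, for all $g\in E_\lambda$, the $\kappa$-isotypic part of $\varepsilon_{T'}(x_ig\spe_T)$ is $c\,\theta(g)\spe_{T'}$.

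In case (1), taking $g=1$ shows $c\ne0$, and the formula for invariant $g$ follows. It applies to $p_1$ and to $s_h$ for $h\ne k$. Averaging $g$ over the column exchanges of $T'$ does not change the $\kappa$-isotypic part of $g\spe_{T'}$, so $\theta(s_h)=s_h$. The value of $\theta(s_k)$ then follows from $\theta(p_1)=p_1$.

In case (2), $\varepsilon_{T'}(x_ig\spe_T)$ vanishes if $g$ is $G_{T'}$-invariant. It is a non-zero multiple of $\spe_{T'}$ for $g=s_k$, because $s_k$ is a non-zero multiple of $x_i$ plus an invariant.
\end{proof}

\subsection{A colored complex}
Consider the product of two simplices with vertex set $[r]$. Its faces are the sets $A\times A'$ with $\emptyset\ne A,A'\subseteq[r]$. Its $2$-faces are triangles and squares. The \emph{anchors} of a square $A\times A'$ are the elements of $A\cap A'\cap[5]$. Triangles have no anchors.

Suppose each edge $\nu$ is given a color $c(\nu)\in[5]$. The \emph{list} of a $2$-face consists of the colors of its edges together with its anchors. The face is \emph{tight} if exactly two entries of its list are equal and all others are distinct from these and from each other.

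\begin{lemma}\label{lem:coloring}
For large $r$ there is a coloring with the following property. For every edge $\nu$, of color $c$, and every color $c'\ne c$, there are distinct edges $\nu=\nu_1,\ldots,\nu_6$ of color $c$ and tight faces $\lambda^1,\ldots,\lambda^6$ whose lists avoid $c'$, such that $\lambda^i$ contains $\nu_i$ and $\nu_{i+1}$ for $i\le5$, while $\lambda^6$ contains $\nu_6$ and has the anchor $c$.
\end{lemma}

\begin{proof}
Color the edges independently and uniformly at random. Fix $\nu$, its color $c$, and $c'$. By symmetry let $\nu=\{a,a'\}\times\{b\}$. For distinct $x,y,z\notin[5]\cup\{a,a',b\}$ consider the faces
\begin{gather*}
\{a,a',x\}\times\{b\},\qquad\{a,x,y\}\times\{b\},\qquad\{x,y\}\times\{b,x\},\\
\{x,y,z\}\times\{x\},\qquad\{y,z,c\}\times\{x\},\qquad\{z,c\}\times\{x,c\}.
\end{gather*}
Consecutive faces share one edge, and other pairs share none. Only the last face has an anchor, namely $c$. Besides $\nu$ there are $14$ edges, and each involves one of $x,y,z$. At least one coloring of them has the required property: give the shared edges the color $c$, and give the remaining edges of each face distinct colors outside $\{c,c'\}$. Disjoint triples $x,y,z$ give independent trials. There are fewer than $r^3$ edges, so the total probability of failure is at most $4r^3(1-5^{-14})^{\lfloor(r-8)/3\rfloor}$, which tends to zero.
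\end{proof}

Fix such an $r$ and such a coloring. For $a\in[r]$ put $i_a=10a$. Put $i'_a=10a+1$ if $a\le5$ and $i'_a=10a+5$ otherwise. Let $m=10r+10$. For every large $n$ there is a partition $\beta\vdash n$ with $m$ parts and at least five columns of each height $h\le m$. We identify the face $A\times A'$ with the partition
\[\beta+\sum_{a\in A}\alpha_{i_a}+\sum_{a\in A'}\alpha_{i'_a}.\]
We use the letters $\mu,\nu,\lambda$ for vertices, edges and $2$-faces. For some $d$ we have $d(\mu)=d$, $d(\nu)=d-1$ and $d(\lambda)=d-2$ throughout.

Let $\Sigma$ be the set of partitions of $n$ which dominate some vertex. The members of $\Sigma$ dominated by a face are exactly its subfaces. Let $D\subseteq\Sigma$ consist of the vertices, the edges and the tight $2$-faces. Then $\Sigma\setminus D$ is closed under going up in the dominance order.

A Kostka number is a weight multiplicity for $\mathrm{GL}_m$. So $K_{\nu\mu}=1$ for a vertex $\mu$ of $\nu$. For a vertex $\mu=\lambda-\alpha_i-\alpha_j$ of $\lambda$, we have $K_{\lambda\mu}=2$ if $|i-j|=1$ and $K_{\lambda\mu}=1$ otherwise. The first case occurs exactly when $\{i,j\}=\{i_c,i'_c\}$ for an anchor $c$ of $\lambda$. Hence, in $\rho_0=\bigoplus_\mu M^\mu$,
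\begin{equation}\label{eq:mult}
\text{$S^\mu$ occurs once, $S^\nu$ twice, and $S^\lambda$ once for each entry of its list.}
\end{equation}

For a face $\kappa$ and $c\in[5]$, let $H_c\subseteq U_\kappa$ be the hyperplane $\langle p_1,\ s_h:h\ne i_c,i'_c\rangle$, and let $L_c\subseteq U_\kappa^*$ be the line annihilating it. The five lines $L_c$ are independent. By Lemma~\ref{lem:theta}(1), if $\nu$ is an edge of $\lambda$, then $\theta^*\colon U_\nu^*\to U_\lambda^*$ is an isomorphism taking each $L_c$ to $L_c$. By Lemma~\ref{lem:theta}(2), if $\mu$ is the vertex corresponding to an anchor $c$ of $\lambda$, then the kernel of $\theta\colon U_\lambda\to E_\mu$ is $H_c$.

\subsection{The representation $\rho$}
Let $I$ be a symmetric ideal supported at the origin. Let $W_\kappa(I)$ be the annihilator of $\Hom_{S_n}(S^\kappa,I)$ in the graded dual of $E_\kappa$. Its dimension is the multiplicity of $S^\kappa$ in $P/I$. Since $I$ is an ideal, the maps $\theta^*$ respect these subspaces. Let $1^*$ be the linear form taking the constant term. If $S^\kappa$ occurs in $P/I$, then $1^*\in W_\kappa(I)$, because a polynomial with non-zero constant term is a unit modulo $I$.

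\begin{lemma}\label{lem:exists}
There is a direct sum $\rho$ of permutation modules with all constituents in $\Sigma$, which satisfies \eqref{eq:mult} for the faces in $D$, and a homogeneous ideal $I^1\in\HH_\rho$ with $W_\nu(I^1)=\CC1^*\oplus L_{c(\nu)}$ for every edge $\nu$.
\end{lemma}

\begin{proof}
Let $V\subseteq P_d$ be the subrepresentation with multiplicity space $0$ for each vertex and $H_{c(\nu)}$ for each edge $\nu$, which contains all other isotypic components of $P_d$. Let $I^0$ be the largest homogeneous ideal with $I^0_d=V$. It contains $\mm^{d+1}$, and $I^0_{d-1}=\{f:P_1f\subseteq V\}$.

Let $K$ be the ideal of the union of all orbits whose type is a vertex or an edge. It is homogeneous, and $P/K$ has only constituents in $\Sigma$. At the point with coordinates $a_i$ along row $i$ of $T$, the form $s_h$ takes the value $a_1+\cdots+a_h$, and $\spe_T$ is non-zero for distinct $a_i$. So $K_d$ contains no $S^\mu$ and no $S^\nu$. Hence $K\subseteq I^0$, and $P/I^0$ has only constituents in $\Sigma$.

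In $P/I^0$ each $S^\mu$ occurs once and each $S^\nu$ twice. Let $\lambda$ be a $2$-face. Comparing degrees, the edges and vertices arising from $\lambda$ by moving one box are its own edges and the vertices corresponding to its anchors. So the part of $U_\lambda$ lying in $I^0$ is the intersection of the $H_c$ for $c$ in the list of $\lambda$. All elements of weight at least two lie in $I^0$. Thus the multiplicity of $S^\lambda$ in $P/I^0$ is one more than the number of distinct entries of the list. For tight $\lambda$ this agrees with \eqref{eq:mult}.

It follows that $P/I^0-\rho_0=\sum_{\kappa\in\Sigma\setminus D}b_\kappa M^\kappa$ in the representation ring, with $b_\kappa\in\ZZ$. Put $\rho=\rho_0\oplus\bigoplus_{b_\kappa>0}(M^\kappa)^{\oplus b_\kappa}$. Let $J$ be the ideal of a union of orbits away from the origin, with $-b_\kappa$ orbits of type $\kappa$ whenever $b_\kappa<0$. Then $I^1=\gr(I^0\cap J)$ lies in $\HH_\rho$ and is contained in $I^0$. The multiplicities of the edges agree, so $W_\nu(I^1)=W_\nu(I^0)$.
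\end{proof}

\subsection{Rigidity}
We keep this $\rho$. The next lemma controls the weights greater than one.

\begin{lemma}\label{lem:injective}
Let $I\in\HH_\rho$ be homogeneous, and let $\nu$ be an edge of a $2$-face $\lambda$. Then $\theta^*$ is injective on $W_\nu(I)$.
\end{lemma}

\begin{proof}
The map $\theta^*$ is graded and is injective in weights $0$ and $1$. If the claim fails, then $W_\nu(I)=\langle1^*,z\rangle$ with $z$ homogeneous of weight at least two and $\theta^*z=0$. Take $T,T'$ as in Lemma~\ref{lem:theta}(1), and let
\[\mathcal A=P^{G_{T'}}/\{g:g\spe_{T'}\in I\}.\]
In $\mathcal A$ all $s_h$ vanish, and so does $\theta(g)$ for every $g\in E_\lambda$ of positive weight.

Let $\nu-\alpha_i$ and $\nu-\alpha_j$ be the vertices of $\nu$, where $i+10\le j$. They are the only members of $\Sigma$ strictly below $\nu$. Let $C,C'$ be columns of $T'$ with $|C'|\le|C|$. By Lemma~\ref{lem:lagrange}, $F_{C'}$ divides $F_C$ in $\mathcal A[t]$ unless $|C|=|C'|\in\{i,j\}$. We draw two consequences. First, for $h\notin\{i,j\}$ all columns of height $h$ have the same polynomial $F_C$, and so $y_C=s_h=0$. Second, $F_C=F_{C'}\cdot(t-y_C+y_{C'})$ whenever $|C|=|C'|+1$. Hence $\mathcal A$ is generated by the $y_C$ with $|C|\in\{i,j\}$.

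If $C$ has height $l\in\{i,j\}$ and $C^\pm$ have heights $l\pm1$, then $F_{C^+}=F_{C^-}\cdot(t^2-y_C^2)$. So $w_l=y_C^2$ depends only on $l$. It follows that $e_2(x_C)=-w_i$ for $i<|C|<j$, and $e_2(x_C)=-w_i-w_j$ for $|C|>j$.

Let $h\in\{i+2,j+2\}$. Neither $h$ nor $h+1$ is one of the numbers $i_a,i'_a$. So the columns of $T$ of these heights are also columns of $T'$, and $q_h\in E_\lambda$ is $G_{T'}$-invariant. The $\nu$-isotypic part of $q_h\spe_{T'}$ is $\theta(q_h)\spe_{T'}\in I$. Its other isotypic parts have degree $d+1$ and types strictly below $\nu$. They also lie in $I$, because vertices occur in $P/I$ only in degree $d$. Thus $q_h=0$ in $\mathcal A$. But $q_h$ is a positive multiple of $w_i$, respectively of $w_i+w_j$. Hence all $y_C^2$ vanish.

So $\mathcal A$ is spanned by square-free monomials in the $y_C$ with $|C|\in\{i,j\}$. The average of such a monomial over the column exchanges is a multiple of some $s_i^as_j^b$, which is zero in positive degree. Therefore every element of $E_\nu$ of positive weight vanishes in $\mathcal A$. This contradicts $\dim W_\nu(I)=2$.
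\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disconnected}]
Let $\HH^0\subseteq\HH_\rho$ be the closed set of ideals supported at the origin. It suffices to show that $\HH^0$ is disconnected. Indeed, the support morphism from $\HH_\rho$ to the cone $\Sym^{\dim\rho}(\CC^n)$ is proper and $\CC^*$-equivariant, and $\HH^0$ is its fiber over the vertex. The ring of global functions on $(\HH_\rho)_{\mathrm{red}}$ is reduced and finite over the coordinate ring of this cone, so it is non-negatively graded. If $\HH_\rho$ is connected, the degree zero part is $\CC$. The spectrum then has a single point over the vertex, and $\HH^0$ is connected by Stein factorization.

Let $\mathcal K\subseteq\HH^0$ be the closed set defined by $W_\nu(I)=\CC1^*\oplus L_{c(\nu)}$ for all edges $\nu$. It contains $I^1$. To see that $\mathcal K\ne\HH^0$, take a radical $J\in\HH_\rho$ such that $p_1$ has different values on the orbits belonging to the two vertices of an edge $\nu$. For $T$ of shape $\nu$, the function $\spe_T$ is non-zero on both orbits. So no $(p_1-b)\spe_T$ with $b\in\CC$ lies in $J$, and thus $p_1\spe_T\notin\gr J$. Since $L_{c(\nu)}$ annihilates $p_1$, we get $\gr J\notin\mathcal K$.

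It remains to prove that $\mathcal K$ is open in $\HH^0$. For $I\in\HH^0$ write
\[W_\nu(I)=\langle1^*,\ v_\nu+z_\nu\rangle,\]
where $v_\nu\in U_\nu^*$ and $z_\nu$ involves only weights at least two. For a tight face $\lambda$, the space $W_\lambda(I)$ contains $1^*$, the vectors $\theta^*(v_\nu+z_\nu)$ for its edges, and a generator of $L_c$ for each anchor $c$. The last of these is $\theta^*(1^*)$ for the corresponding vertex. By \eqref{eq:mult} we have listed $\dim W_\lambda(I)+1$ vectors, and only the first has a component of weight zero. Therefore
\begin{equation}\label{eq:dep}
\text{the $\theta^*(v_\nu+z_\nu)$ and the anchor vectors of $\lambda$ are linearly dependent.}
\end{equation}

Let $\mathcal D\subseteq\prod_\nu\PP(U_\nu^*)$ be the determinantal subscheme on which, for each tight face, the lines $\CC\theta^*v_\nu$ and the anchor lines are dependent. On the open subset of $\HH^0$ where all $v_\nu$ are non-zero, the map $I\mapsto(\CC v_\nu)_\nu$ is continuous, and it takes values in $\mathcal D$ by \eqref{eq:dep}. We show that $\ell=(L_{c(\nu)})_\nu$ is an isolated point of $\mathcal D$ and that its preimage is $\mathcal K$.

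A tangent vector to $\mathcal D$ at $\ell$ is given by first order variations $\delta_\nu\in U_\nu^*$ of generators of the $L_{c(\nu)}$, taken modulo $L_{c(\nu)}$. At a tight face the vectors satisfy a unique relation, which involves the two equal entries of the list. The tangent condition says that the same combination of their variations lies in the span of the $L_c$ with $c$ in the list. Anchor vectors do not vary. Given $\nu$ and $c'\ne c(\nu)$, take the chain of Lemma~\ref{lem:coloring}. Starting from $\lambda^6$ and going backwards, we find $\delta_{\nu_i}\in\sum_{c\ne c'}L_c$ for $i=6,\ldots,1$. As $c'$ was arbitrary and the $L_c$ are independent, $\delta_\nu\in L_{c(\nu)}$. So the tangent space is zero, and $\ell$ is isolated.

Finally, let $I$ map to $\ell$. Suppose $z_\nu\neq 0$. Its component of top weight lies in $W_\nu(I^*)$, where $I^*\in\HH_\rho$ is the ideal of lowest degree forms of $I$. So $\theta^*z_\nu\ne0$ for every $2$-face containing $\nu$, by Lemma~\ref{lem:injective}. On the other hand, the weight one part of \eqref{eq:dep} shows that the relation at a tight face involves exactly the two equal entries of its list. Along a chain as in Lemma~\ref{lem:coloring} this gives $z_{\nu_6}=0$, and then $z_{\nu_5}=\cdots=z_{\nu_1}=0$. Hence all $z_\nu$ vanish and $I\in\mathcal K$.
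\end{proof}

\section{Conclusion}\label{sec:concl}

The proof of Theorem~\ref{thm:disconnected} needs very many orbits and variables, and we have not tried to economize on either. One orbit always gives a connected scheme, but the next case remains open.

\begin{question}
Is $\HH_{M^\lambda\oplus M^\mu}$ always connected? What is the smallest $n$ for which some $\HH_\rho$ is disconnected?
\end{question}

We have classified irreducibility only for at most two orbits. By Proposition~\ref{prop:rect}, a classification for any number of orbits would have to decide for which $c$ the scheme $\Hilb_c(\CC^3)$ is irreducible. Theorem~\ref{thm:two} does restrict the candidates: if $\HH_\rho$ is irreducible, then after deleting the summands $\one$ and $\CC[S_n]$ there remains at most one permutation module, or several copies of one $M^{(k^m)}$. We have not addressed the stabilization problem of \cite[Question~5.4]{DK}.

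\end{document}
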